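# Weak limits for the Clauset–Shalizi–Newman test in the analysis of power laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The goodness-of-fit test of Clauset, Shalizi and Newman is a standard tool for deciding whether data have a power-law tail. It selects a threshold by minimizing a Kolmogorov–Smirnov distance and calibrates the minimum by a semiparametric bootstrap. We show that the test, in its version for continuous data, is not consistent and does not control its size. Under a second-order von Mises condition, the $p$-value converges weakly to a strictly positive random variable, which exceeds any level below one with positive probability. This limit is the same for exponential, Weibull, gamma and lognormal data, and for certain regularly varying distributions. The test is also inconsistent against every continuous distribution with a negative extreme value index, such as the uniform. Its size over the null hypothesis tends to one. Following the approach of Das and Ghosh (*Bernoulli* **19** (2013) 308–343) to exploratory plots, we obtain the limit by writing the whole procedure as a functional of tail empirical processes.

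## 1. Introduction

Power laws are fitted to data in many subjects, including network science (Broido and Clauset [3]), economics (Gabaix [11]) and geophysics (Deluca and Corral [9]). The fit is commonly checked with the test of Clauset, Shalizi and Newman [4], which we call the CSN test. Its null hypothesis is that the distribution is exactly Pareto above some unknown threshold. The hypothesis is regarded as plausible when the $p$-value exceeds $0.1$ and is rejected otherwise. The test is a main ingredient in the conclusion of [3] that scale-free networks are rare; see van der Hoorn et al. [15] for a critique.

Rigorous guarantees for the threshold selection were left as an open question in [4], and later theory concerns the resulting *estimator*. Drees, Janßen, Resnick and Wang [10] approximated the selection criterion for samples with an exact Pareto tail. Bhattacharya, Chen, van der Hofstad and Zwart [2] proved that the estimated exponent is consistent under regular variation. Wang [16] found its limit law for two network models.

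For the *test*, the evidence known to us is numerical. The simulations in [4] show the average $p$-value falling with the sample size for lognormal and exponential data. Corral, Font and Camacho [5] report rejections of simulated data that have a true power-law tail. Two basic questions have thus remained open. Does the test reject a distribution without a power-law tail, given enough data? Does it control its size?

In this paper we answer both questions in the negative. We find the weak limit of the $p$-value for a class of distributions containing the usual alternatives (Theorem 4.1). It follows that the power stays bounded away from one at every level, even for exponential data. The same conclusion holds for uniform data and other short tails (Theorem 4.3). On the other hand, there are sequences of null distributions that are rejected with probability tending to one (Theorem 5.1).

### 1.1. Plan for this paper

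The rest of Section 1 defines the test and relates it to the quantile–quantile (QQ) and mean excess (ME) plots. Section 2 collects tools, including an anti-concentration bound valid for every distribution. Section 3 treats the Kolmogorov–Smirnov distance as a function of the threshold. The results on power are proved in Section 4 and the result on size in Section 5. Section 6 gives examples and compares the test with a consistent one. Section 7 describes what remains open.

### 1.2. The CSN test

Let $X_1,\dots,X_n$ be positive, independent and identically distributed (i.i.d.). We work with $Y_i=\log X_i$, so that Pareto tails become exponential tails. Write $Y_{(1)}\ge\dots\ge Y_{(n)}$ for the order statistics and
$$S(y)=P(Y_1\ge y),\qquad S_n(y)=\frac1n\#\{i:Y_i\ge y\}.$$
For any such *tail function* $H$, and $u$ with $H(u)>0$, put
$$m(H,u)=\frac1{H(u)}\int_u^\infty H(y)\,dy,\qquad d(H,u)=\sup_{x\ge0}\left|\frac{H(u+x)}{H(u)}-e^{-x/m(H,u)}\right|, \tag{1.1}$$
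where the second definition requires $0<m(H,u)<\infty$.

A *candidate* is an observed value $u$ smaller than $Y_{(1)}$, and its *count* is $nS_n(u)$. The test statistic is
$$D_n=\min\{d(S_n,u):u\text{ is a candidate}\}.$$
Let $\hat u_n$ be the smallest minimizer and $\hat k_n$ its count. The fitted model keeps the data below $\hat u_n$ and is exponential above it:
$$\tilde S_n(y)=\begin{cases}S_n(y),&y\le \hat u_n,\\ S_n(\hat u_n)\,e^{-(y-\hat u_n)/m(S_n,\hat u_n)},&y>\hat u_n.\end{cases}$$
Draw $n$ observations from $\tilde S_n$, with empirical tail function $S_n^*$. Let $D_n^*$ be their test statistic, with the threshold selected afresh. The $p$-value is
$$p_n=P^*(D_n^*\ge D_n),$$
where $P^*$ is conditional probability given the data. In applications it is evaluated by simulation. A sample with no candidate is assigned the statistic $1$ and the $p$-value $0$.

The test of level $\alpha\in(0,1)$ rejects when $p_n\le\alpha$. It is *consistent* against a distribution if $P(p_n\le\alpha)\to1$ under that distribution.

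### 1.3. The test and exploratory plots

Apart from counting the threshold itself, $m(S_n,\cdot)$ is the empirical ME function of the log-data. The quantity $d(S_n,u)$ measures, on the probability scale, how far the QQ plot above $u$ is from a line of slope $m(S_n,u)$. We call $u\mapsto d(S_n,u)$ the *distance plot*.

Das and Ghosh [6] obtained weak limits for the QQ and ME plots by representing them through the tail empirical process and its integral. We apply their idea to the distance plot of the data, and then to that of the bootstrap sample. Their results assume a negligible bias, and their confidence bounds are for truncated plots. Neither simplification is available here. The minimization runs over all thresholds, and it selects one where bias and noise have the same order.

## 2. Preliminaries

### 2.1. A space of functions

For $f:(0,\infty)\to\mathbb R$ and $M>0$, let
$$\|f\|_M=\sup_{0<z\le M}|f(z)|+\int_0^M|f(z)|\,\frac{dz}z .$$
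We write $f_n\to f$ if $\|f_n-f\|_M\to0$ for every $M$. Let $\mathcal X$ be the space of continuous $f$ with $f(0+)=0$ and all $\|f\|_M$ finite. Let $\mathcal V$ be the span of the functions $z$ and $z\log z$.

For $f\in\mathcal X$ and $t>0$, define
$$\mu_t(f)=\frac1t\left(\int_0^tf(z)\frac{dz}z-f(t)\right),\qquad \ell_tf(z)=\frac zt f(t)-\mu_t(f)\,z\log\frac zt .$$
Then $\ell_tf$ is the unique element of $\mathcal V$ satisfying
$$\ell_tf(t)=f(t),\qquad\int_0^t(f-\ell_tf)(z)\frac{dz}z=0. \tag{2.1}$$
The limiting forms of the distance and of the fitted model will be
$$N_t(f)=\frac1t\sup_{0<z\le t}|f(z)-\ell_tf(z)|,\qquad R_tf(z)=\begin{cases}\ell_tf(z),&z\le t,\\ f(z),&z>t.\end{cases}$$
Both are continuous in $t$. Moreover, $N_t$ is a seminorm that vanishes on $\mathcal V$, and
$$N_t(f)\le 3\|f\|_t/t,\qquad N_t(f)=N_1\big(f(t\,\cdot)/t\big). \tag{2.2}$$

A standard Brownian motion $W$ belongs to $\mathcal X$ almost surely, and (2.2) gives $N_t(W)\to0$ as $t\to\infty$. By the Cameron–Martin theorem, $W+\varphi$ and $W$ have equivalent laws whenever $\varphi\in C_c^\infty(0,\infty)$.

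Fix a countable set $\Phi\subset C_c^\infty(0,\infty)$ that is dense in $\mathcal X$. We choose it so that, for each rational $b>0$, its members vanishing on $(0,b]$ are dense among the members of $\mathcal X$ vanishing there. For $q\in\mathcal X$, the events $\{\|W+\varphi-q\|_M<\varepsilon\}$, $\varphi\in\Phi$, cover a set of probability one. Equivalence of laws therefore gives
$$P(\|W-q\|_M<\varepsilon)>0\qquad\text{for all }M,\varepsilon>0. \tag{2.3}$$

The next lemma will rule out ties. Its proof uses the classical method of fibering a Gaussian measure along lines; see Davydov, Lifshits and Smorodina [7].

**Lemma 2.1.** *Let $q\in\mathcal X$, $\varphi\in\Phi$, and let $J\subset(0,\infty)$ be a compact interval. Let $\zeta:\mathcal X\to\mathbb R$ be continuous and unchanged by adding multiples of $\varphi$ to its argument. Put*
$$\mathcal B=\Big\{f:\ N_t(f)=\min_{s\in J}N_s(f)=\zeta(f)>N_t(f+\varphi)\ \text{ for some }t\in J\Big\}.$$
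*Then $P(W+q\in\mathcal B)=0$.*

*Proof.* The set $\mathcal B$ is a countable union of closed sets. If $f\in\mathcal B$, convexity gives $N_t(f+\lambda\varphi)<\zeta(f)$ for $0<\lambda\le1$, so $f+\lambda\varphi\notin\mathcal B$. Every line in the direction $\varphi$ thus meets $\mathcal B$ in a countable set. By Fubini's theorem, $P(W+q+\lambda\varphi\in\mathcal B)=0$ for almost every $\lambda$. Equivalence of laws gives the same for $\lambda=0$. ∎

### 2.2. Miscellany

The letters $c$ and $C$ denote positive constants that may change from line to line, and $\mathrm{id}(z)=z$. The distance of an excess distribution from the whole exponential family is
$$\Delta(H,u)=\inf_{m>0}\ \sup_{x\ge0}\left|\frac{H(u+x)}{H(u)}-e^{-x/m}\right|.$$
It is at most $d(H,u)$, and it is positive if the excess distribution is continuous and not exponential.

**Lemma 2.2.** *Let $H$ and $H_1$ be tail functions with $H(u)>0$.*

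*(i) If $u\le u'$ and $H(u')>0$, then $H(u)\Delta(H,u)\ge\frac12H(u')\Delta(H,u')$.*

*(ii) If $\sup_{y\ge u}|H_1(y)-H(y)|\le\eta H(u)$ with $\eta\le\frac12$, then $|\Delta(H_1,u)-\Delta(H,u)|\le2\eta$.*

*(iii) If in addition $0<m(H,u)<\infty$ and $\int_u^\infty|H_1-H|\le\eta\int_u^\infty H$, then $|d(H_1,u)-d(H,u)|\le4\eta$.*

*Proof.* Suppose $|H(y)-H(u)e^{-(y-u)/m}|\le\varepsilon$ for all $y\ge u$. Using this at $u'$ and at $u'+x$ gives $|H(u'+x)-H(u')e^{-x/m}|\le2\varepsilon$, which proves (i). In (ii), the two normalized excess tails differ by at most $2\eta$. In (iii), the logarithms of the two means differ by at most $\log\frac{1+\eta}{1-\eta}\le3\eta$, and $|e^{-x/m}-e^{-x/m_1}|\le e^{-1}|\log(m/m_1)|$. ∎

Let $Q(s)=\sup\{y:S(y)\ge s\}$. We may take $Y_i=Q(U_i)$ with i.i.d. uniform $U_i$. If $\Gamma_n$ is their empirical distribution function and $\Gamma_n^*$ is an independent copy, then
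$$S_n=\Gamma_n\circ S,\qquad S_n^*=\Gamma_n^*\circ\tilde S_n .$$
For $k=k_n\to\infty$ with $k/n\to0$, the tail empirical process is
$$w_n(r)=\sqrt k\left(\frac nk\Gamma_n\Big(\frac{kr}n\Big)-r\right),\qquad 0\le r\le n/k.$$
Set $w_n(r)=0$ for $r>n/k$, and let $\omega(r)=\max(r^{1/4},r^{3/4})$. We need the following weighted form of its classical limit theorem.

**Lemma 2.3.** *There are versions of $w_n$ and a Brownian motion $W$ such that $\sup_{r>0}|w_n(r)-W(r)|/\omega(r)\to0$ almost surely.*

*Proof.* We have $w_n\Rightarrow W$ in $D[0,\infty)$ (Resnick [14], Theorem 9.1). Also $E\sup_{r\le R}w_n(r)^2\le CR$ for all $R$. For $R\le n/(2k)$ this is Doob's inequality for the martingale $(\Gamma_n(s)-s)/(1-s)$. For larger $R$ it follows from the Dvoretzky–Kiefer–Wolfowitz inequality. The same bound holds for $W$.

Since $\sum_{j\in\mathbb Z}2^{j/2}/\omega(2^{j-1})<\infty$, the weighted suprema outside $[2^{-j},2^j]$ tend to zero in mean as $j\to\infty$, uniformly in $n$. Hence $w_n/\omega\Rightarrow W/\omega$ in $D[0,\infty]$. The limit is continuous, so Skorohod's representation theorem gives the claim. ∎

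We use these versions in Sections 3 and 4.1, together with an independent copy $(w_n^*,W^*)$ for the bootstrap.

### 2.3. A useful lemma

We must exclude an accidental good fit to a small number of observations. The following bound does this for every distribution, including those with atoms. It therefore also applies to the bootstrap.

**Lemma 2.4.** *There is an absolute constant $C_0$ such that, for every i.i.d. sample and all $K,\varepsilon>0$,*
$$P\big(\text{some candidate }u\text{ has count at most }K\text{ and }d(S_n,u)\le\varepsilon\big)\le C_0\,\varepsilon\sqrt K .$$

*Proof.* We may assume $K\ge1$ and $\varepsilon\le1/48$. Let $u$ be such a candidate, with count $j$. Letting $x\downarrow0$ in (1.1) gives $j\ge1/\varepsilon$. Choose $l\in\{1,2,4,\dots\}$ with $4l\le j<8l$, and put $\eta=8l\varepsilon$. Then $1\le\eta\le l/6$.

Write $Z(y)=nS_n(y)$ and $\psi(y)=je^{-(y-u)/m(S_n,u)}$. For $y\ge u$, both $Z(y)$ and $Z(y+)$ are within $\eta$ of $\psi(y)$. Since $Z(Y_{(i)}+)<i\le Z(Y_{(i)})$, we obtain $|\psi(Y_{(i)})-i|\le\eta$ for $i\le j$.

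Put $y_l=2Y_{(2l)}-Y_{(4l)}$. Because $\psi$ is exponential,
$$\psi(y_l)=\frac{\psi(Y_{(2l)})^2}{\psi(Y_{(4l)})}=\frac{(2l+a)^2}{4l+b}\qquad\text{with }|a|,|b|\le\eta .$$
This is within $2\eta$ of $l$. Consequently
$$|Z(y_l+)-l|\le3\eta\le l/2. \tag{2.4}$$

The event (2.4) no longer involves $u$. Condition on the increasing uniform order statistics with indices $2l,\dots,n$. This fixes $y_l\ge Y_{(2l)}$, and $Z(y_l+)$ is then binomial with $2l-1$ trials. By Stirling's formula, such a variable takes any given value in $[l/2,3l/2]$ with probability at most $C/\sqrt l$, whatever its success probability.

At most $7\eta$ values satisfy (2.4), so that event has probability at most $C\varepsilon\sqrt l$. Summing over dyadic $l$ with $1/(8\varepsilon)\le l\le\min(K,n)/4$ completes the proof. ∎

## 3. Limit results for the distance plot

### 3.1. The plot and its minimum

**Assumption 3.1.** The function $S$ is positive everywhere. For large $y$, the reciprocal hazard rate $\sigma(y)=-S(y)/S'(y)$ is finite, positive and continuously differentiable. As $s\downarrow0$, the function
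$$A(s)=\sigma'(Q(s))$$
is nonzero, has constant sign and tends to $0$. Moreover $|A|\sim A_0$, where $A_0$ is nondecreasing and, for some $\beta\ge0$, $A_0(sx)/A_0(s)\to x^\beta$ for all $x>0$.

This is a second-order von Mises condition on $\log X_1$ (cf. de Haan and Ferreira [8], Chapter 2). It does not require $X_1$ to be heavy-tailed; see Section 6.1.

From now on $k=k_n$ is a sequence of integers with
$$k/n\to0,\qquad\sqrt k\,|A(k/n)|\to1. \tag{3.1}$$
One is obtained by solving $nsA(s)^2=1$ for small $s$ and rounding $ns$. Necessarily $k\to\infty$. We parametrize thresholds by
$$y_n(z)=b_n-\sigma(b_n)\log z,\qquad b_n=Q(k/n),\quad z>0,$$
and define $T_n$ by $\hat u_n=y_n(T_n)$.

The bias is described by
$$h(z)=\operatorname{sgn}(A)\,z\,\frac{z^\beta-1-\beta\log z}{\beta^2},$$
where the fraction is read as $\frac12\log^2z$ if $\beta=0$. Since $h(t\,\cdot)-t^{1+\beta}h\in\mathcal V$, we have
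$$(h-\ell_th)(tv)=t^{1+\beta}(h-\ell_1h)(v),\qquad N_t(h)=\kappa t^\beta, \tag{3.2}$$
where $\kappa=N_1(h)>0$. Put $\kappa_\infty=\kappa$ if $\beta=0$, and $\kappa_\infty=\infty$ if $\beta>0$.

**Proposition 3.2.** *Suppose Assumption 3.1 holds, and let $f=W+h$. Almost surely, $t\mapsto N_t(f)$ has a unique minimizer $T\in(0,\infty)$, and its minimum $D$ satisfies $0<D<\kappa_\infty$. For the versions of Lemma 2.3,*
$$\big(T_n,\ \hat k_n/k,\ \sqrt k\,D_n\big)\stackrel P\to(T,T,D).$$

**Remark 3.3.** The process $N_t(W)$ is the one found by Drees et al. [10] for Pareto samples, where uniqueness of the minimizer was assumed. For network degrees, Wang [16] proves uniqueness and shows that the selection balances bias and noise. Proposition 3.2 is a result of the same kind, and it serves here as preparation for the bootstrap. Light tails have $\beta=0$. This case needs extra care, because the limiting plot then stays bounded as $t\to\infty$.

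### 3.2. Approximating the plot

The *rescaled version* of a tail function $H$ is $G(z)=\frac nkH(y_n(z))$. A change of variable gives $d(H,y_n(t))=\bar d(G,t)$, where
$$\bar m(G,t)=\frac1{G(t)}\int_0^tG(z)\frac{dz}z,\qquad\bar d(G,t)=\sup_{0<v\le1}\left|\frac{G(tv)}{G(t)}-v^{1/\bar m(G,t)}\right|.$$
Let $g^{(s)}(z)=s^{-1}S\big(Q(s)-\sigma(Q(s))\log z\big)$. Then $g_n=g^{(k/n)}$ is the rescaled version of $S$, and $g_n(1)=1$ for large $n$.

**Lemma 3.4.** *As $s\downarrow0$, $(g^{(s)}-\mathrm{id})/|A(s)|\to h$. For small $s$,*
$$(1-x/8)_+^8\le g^{(s)}(e^{-x})\le(1+x/8)^{-8},\qquad x\ge0. \tag{3.3}$$

*Proof.* Let $u=Q(s)$ and $\Lambda(x)=-\log g^{(s)}(e^{-x})$. Since $\sigma(u)=o(u)$, for small $s$ and all $x\ge-\log M$ we have
$$\Lambda'(x)=\frac{\sigma(u)}{\sigma(u+\sigma(u)x)}=\left(1+\int_0^xA\big(se^{-\Lambda(y)}\big)\,dy\right)^{-1}. \tag{3.4}$$
As $\sigma'\to0$, it follows that $\Lambda(x)\to x$ locally uniformly. The uniform convergence theorem for regularly varying functions then gives
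$$\Lambda(x)=x-A(s)\left(\int_0^x\!\!\int_0^ye^{-\beta y'}\,dy'\,dy+o(1)\right)$$
locally uniformly. Exponentiating proves the asserted convergence uniformly on compact subsets of $(0,\infty)$.

It remains to control $z=e^{-x}$ near $0$. Put $a=\sup_{s'\le s}|A(s')|$, so that $a\sim|A(s)|$. By (3.4),
$$(1-ax)_+^{1/a}\le g^{(s)}(e^{-x})\le(1+ax)^{-1/a},\qquad x\ge0 .$$
For $a\le1/8$ this implies (3.3). It also implies
$$-a(x^2+2x)e^{-x}\le g^{(s)}(e^{-x})-e^{-x}\le\tfrac12ax^2(1+x/8)^{-8},$$
where the lower bound is checked separately for $ax\le\frac12$ and $ax>\frac12$. After division by $a$, both bounds are integrable and vanish at infinity. This gives convergence in $\|\cdot\|_M$. ∎

**Lemma 3.5.** *Let $G_n=\mathrm{id}+\varepsilon_nf_n$, where $0<\varepsilon_n\to0$ and $f_n\to f\in\mathcal X$. Then $\bar d(G_n,t)/\varepsilon_n\to N_t(f)$ locally uniformly in $t\in(0,\infty)$.*

*Suppose also that $t_n\to t>0$. Let $\tilde G_n(z)$ equal $G_n(t_n)(z/t_n)^{1/\bar m(G_n,t_n)}$ for $z\le t_n$, and $G_n(z)$ for $z>t_n$. Then $(\tilde G_n-\mathrm{id})/\varepsilon_n\to R_tf$.*

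*Proof.* Locally uniformly in $t$, we have $\bar m(G_n,t)=1+\varepsilon_n\mu_t(f)+o(\varepsilon_n)$. Also $|v^{1+\theta}-v-\theta v\log v|\le C\theta^2\sqrt v$ for $0<v\le1$ and $|\theta|\le\frac14$. Hence
$$G_n(t)\,v^{1/\bar m(G_n,t)}=tv+\varepsilon_n\,\ell_tf(tv)+o(\varepsilon_n)\sqrt v,$$
uniformly in $v$ and locally uniformly in $t$. Subtracting this from $G_n(tv)$ and dividing by $G_n(t)$ proves the first claim. The second follows from the same expansion and the continuity of $t\mapsto R_tf$. ∎

Lemmas 3.4 and 3.5 together give
$$d(S,Q(s))\sim\kappa|A(s)|\qquad\text{as }s\downarrow0. \tag{3.5}$$
The next lemma deals with all low thresholds at once.

**Lemma 3.6.** *Let $H_n$ be tail functions whose rescaled versions $G_n$ satisfy, for some $B<\infty$ and all large $n$,*
$$\sup_{z>0}\frac{\sqrt k\,|G_n(z)-g_n(z)|}{(1\vee g_n(z))^{3/4}}\le B,\qquad\sqrt k\int_0^1|G_n-g_n|\frac{dz}z\le B. \tag{3.6}$$
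*Then for every $M\ge1$,*
$$\liminf_{n\to\infty}\ \inf_{t\ge M}\sqrt k\,\bar d(G_n,t)\ge\kappa M^\beta-12BM^{-1/4}.$$

*Proof.* For $t\ge M$, put $u=y_n(t)$ and $r=g_n(t)=nS(u)/k$. Then $r\ge g_n(M)\ge1$, and $g_n(M)\to M$. Write $\theta=Bk^{-1/2}r^{-1/4}$. The first bound in (3.6) gives
$$\sup_{y\ge u}|H_n(y)-S(y)|\le\theta S(u). \tag{3.7}$$

Fix $\delta\in(0,1)$. Choose $s_1$ so small that, for $s\le s_1$, (3.3) holds, $|A(s)|\le1/8$ and $d(S,Q(s))\ge(1-\delta)\kappa A_0(s)$. This is possible by (3.5). Let $u_1=Q(s_1)$.

If $u\le u_1$, then Lemma 2.2(i), (ii) and (3.7) give
$$d(H_n,u)\ge\tfrac12H_n(u_1)\Delta(H_n,u_1)\to\tfrac12s_1\Delta(S,u_1)>0 .$$
The limit is positive because $\sigma$ is not constant above $u_1$. So $\sqrt k\,d(H_n,u)\to\infty$ uniformly over these $u$.

Now let $u_1\le u\le b_n$. Since $|d\log\sigma/d\log S|=|\sigma'|\le1/8$, we have $\sigma(b_n)\le r^{1/8}\sigma(u)$. By (3.6) and (3.3),
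$$\int_{b_n}^\infty|H_n-S|\le\frac B{\sqrt k}\,\frac kn\,\sigma(b_n)\le\theta S(u)\sigma(u),$$
$$\int_u^{b_n}|H_n-S|\le\frac B{\sqrt k}\Big(\frac kn\Big)^{1/4}\int_u^\infty S^{3/4}\le\tfrac85\,\theta S(u)\sigma(u).$$
Also $\int_u^\infty S\ge\frac89S(u)\sigma(u)$ by (3.3). For large $n$, Lemma 2.2(iii) therefore applies with $\eta=3\theta$, and
$$\sqrt k\,d(H_n,u)\ge(1-\delta)\kappa\sqrt k\,A_0(rk/n)-12Br^{-1/4}.$$
The right side is nondecreasing in $r$. At $r=g_n(M)$ it tends to $(1-\delta)\kappa M^\beta-12BM^{-1/4}$. Finally let $\delta\downarrow0$. ∎

We combine these estimates in a form that covers both the data and the bootstrap. The statement also holds along subsequences.

**Lemma 3.7.** *For each $n$, let $G_n$ be the rescaled empirical tail function of $n$ i.i.d. observations from a distribution that may depend on $n$. Suppose that, almost surely, (3.6) holds for some $B$, $\sqrt k(G_n-\mathrm{id})\to f\in\mathcal X$, and $N_t(f-h)\to0$ as $t\to\infty$. Then the following hold.*

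*(i) For $x,M>0$, $P(\inf_{t\le M}N_t(f)<x)\le C_0x\sqrt{2M}$. In particular, $N_t(f)\to\infty$ almost surely as $t\downarrow0$.*

*(ii) The test statistic of the sample, multiplied by $\sqrt k$, converges in probability to $\inf_tN_t(f)$.*

*(iii) If almost surely this infimum is smaller than $\kappa_\infty$ and is attained at a unique point, then the parameter $t$ of the selected threshold converges to that point in probability.*

*Proof.* Since $G_n\to\mathrm{id}$, every open interval of values of $t$ eventually contains a candidate. For the same reason, candidates with $t\le M$ eventually have count at most $2Mk$. By Lemma 3.5, $\sqrt k\,\bar d(G_n,t)\to N_t(f)$ locally uniformly.

On the event in (i) there is thus, for all large $n$, a candidate with count at most $2Mk$ and distance at most $x/\sqrt k$. Lemma 2.4 and Fatou's lemma prove (i).

For (ii) and (iii), divide the candidates into three ranges.

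- Outside an event of probability $C_0x\sqrt{2\delta}+o(1)$, all candidates with $t\le\delta$ have $\sqrt k\,\bar d(G_n,t)>x$.
- On $[\delta,M]$ the convergence is uniform and the candidates become dense.
- On $[M,\infty)$, Lemma 3.6 gives a lower bound that tends to $\kappa_\infty$ as $M\to\infty$.

By (3.2), $\kappa_\infty=\lim_{t\to\infty}N_t(f)\ge\inf_tN_t(f)$. Letting $M\to\infty$, then $\delta\to0$, then $x\to\infty$ proves (ii). Under the hypothesis of (iii), the same bounds confine the selected parameter to $[\delta,M]$ with probability arbitrarily close to one. Uniform convergence and uniqueness then prove (iii). ∎

*Proof of Proposition 3.2.* The rescaled version of $S_n$ is
$$G_n=g_n+k^{-1/2}\,w_n\circ g_n . \tag{3.8}$$
Almost surely $|w_n|\le B_0\omega$ for some $B_0$ and all large $n$. By (3.3), $|w_n(g_n(e^{-x}))|\le B_0(1+x/8)^{-2}$ for $x\ge0$. These bounds give (3.6). With Lemma 2.3 and dominated convergence, they also give $w_n\circ g_n\to W$. By Lemma 3.4 and (3.1),
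$$\sqrt k(G_n-\mathrm{id})\to f=W+h\qquad\text{almost surely}. \tag{3.9}$$
Thus Lemma 3.7 applies. Since $\hat k_n/k=G_n(T_n)$, only the assertions about the limit remain to be proved.

*Existence.* The continuous function $N_t(f)$ tends to $\infty$ as $t\downarrow0$ and to $\kappa_\infty$ as $t\to\infty$. For $\beta>0$, a minimum therefore exists.

For $\beta=0$, put $W_j(z)=2^{-j/2}W(2^jz)$. Brownian scaling is ergodic, so (2.2) and (2.3) show that almost surely $N_1(h+W_j)<\kappa$ for some $j\ge0$. With $\theta=2^{-j/2}$,
$$N_{2^j}(f)=N_1(h+\theta W_j)\le(1-\theta)\kappa+\theta N_1(h+W_j)<\kappa .$$
Hence a minimum $D<\kappa_\infty$ exists in both cases. It is positive because $W$ is not smooth on any interval.

*Uniqueness.* Suppose $t<t'$ are both minimizers. Let $\psi=0$ on $(0,t]$ and $\psi=\ell_tf-f$ on $[t,\infty)$. By (2.1), $\psi\in\mathcal X$ and $\ell_{t'}(f+\psi)=\ell_tf$. Therefore
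$$N_{t'}(f+\psi)=\frac t{t'}N_t(f)<D .$$
By approximation, there are a rational $b\in(t,t')$ and a function $\varphi\in\Phi$ vanishing on $(0,b]$ such that $N_{t'}(f+\varphi)<D$.

Choose compact intervals $I,J\subset(0,\infty)$ with rational endpoints such that $t\in I\subset(0,b]$ and $t'\in J$. Then $f$ lies in the set $\mathcal B$ of Lemma 2.1 with $\zeta=\min_{s\in I}N_s$. There are countably many choices of $(\varphi,I,J)$, so this has probability zero. ∎

## 4. Limit results for the $p$-value

We distinguish two cases according to the extreme value index $\xi$ of $Y_1=\log X_1$. Assumption 3.1 implies $\xi=0$.

### 4.1. Case I: $\xi=0$

Let $f$, $T$ and $D$ be as in Proposition 3.2, and define
$$f^*=W^*+R_Tf,\qquad D^*=\inf_{t>0}N_t(f^*),\qquad\Pi=P^*(D^*\ge D).$$
Here $P^*$ integrates over $W^*$, with $W$ held fixed.

**Theorem 4.1.** *Under Assumption 3.1, $p_n\Rightarrow\Pi$. The law of $\Pi$ depends on the distribution of the data only through $\beta$. Moreover,*
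$$P(\Pi>0)=1,\qquad P(\Pi>\alpha)>0\quad\text{for every }\alpha<1 .$$

**Remark 4.2.** For every level $\alpha\in(0,1)$, the theorem gives
$$\limsup_{n\to\infty}P(p_n\le\alpha)\le P(\Pi\le\alpha)<1,$$
so the test is inconsistent. This bound on the power tends to $0$ with $\alpha$, and the mean $p$-value converges to a positive constant. All distributions with $\beta=0$ give the same limit, whether their tails are light or regularly varying.

*Proof of Theorem 4.1.* Each $N_t$ is even and each $R_t$ is linear. Replacing $(W,W^*)$ by $(-W,-W^*)$ therefore shows that the sign of $h$ does not affect the law of $\Pi$. So this law depends only on $\beta$.

*Step 1: The bootstrap statistic.* Every subsequence has a further subsequence along which the convergence in Proposition 3.2 is almost sure. Work along such a subsequence, and fix a realization of the data outside a null set.

Let $\tilde G_n$ and $G_n^*$ be the rescaled versions of $\tilde S_n$ and $S_n^*$. Then
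$$G_n^*=\tilde G_n+k^{-1/2}\,w_n^*\circ\tilde G_n .$$
By (3.9) and Lemma 3.5, $\sqrt k(\tilde G_n-\mathrm{id})\to R_Tf$. Since $\bar m(G_n,T_n)\to1$, we have $\tilde G_n(z)\le C\sqrt z$ on any bounded interval for large $n$. Hence $|w_n^*(\tilde G_n(z))|\le Cz^{1/8}$ there, with a constant depending on the paths. Dominated convergence gives $w_n^*\circ\tilde G_n\to W^*$, so
$$\sqrt k(G_n^*-\mathrm{id})\to f^*\qquad P^*\text{-almost surely}.$$

This convergence and Lemma 3.4 give the bounds (3.6) for $G_n^*$ on $(0,T+1]$. For $z>T+1$ and large $n$, we have $g_n(z)\ge1$ and $\tilde G_n(z)=G_n(z)\le2g_n(z)$. By (3.8),
$$\sqrt k\,|G_n^*(z)-g_n(z)|\le|w_n(g_n(z))|+|w_n^*(G_n(z))|\le Cg_n(z)^{3/4}.$$
Thus (3.6) holds for $G_n^*$.

For $t\ge T$, (2.1) gives $\ell_t(f-R_Tf)=0$, and so
$$N_t(f-R_Tf)=TD/t,\qquad t\ge T. \tag{4.1}$$
Since $f^*-h=W+W^*-(f-R_Tf)$, it follows that $N_t(f^*-h)\to0$ as $t\to\infty$.

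Lemma 3.7 now applies under $P^*$. It shows that $\sqrt k\,D_n^*\to D^*$ in $P^*$-probability, and that
$$P^*\Big(\inf_{t\le M}N_t(f^*)<x\Big)\le C_0x\sqrt{2M}\qquad\text{for all }x,M>0. \tag{4.2}$$

*Step 2: Convergence of the $p$-value.* Suppose $D^*=D$. We know that $D<\kappa_\infty=\lim_{t\to\infty}N_t(f^*)$ and that $N_t(f^*)\to\infty$ as $t\downarrow0$. So the infimum $D^*$ is attained at some $t$, which lies in a compact interval $J\subset(0,\infty)$ with rational endpoints.

Since $D>0$ and $\Phi$ is dense, some $\varphi\in\Phi$ satisfies $N_t(f^*+\varphi)<D$. Apply Lemma 2.1 to $W^*$, with $q=R_Tf$ and the constant function $\zeta=D$, for each of the countably many pairs $(\varphi,J)$. This gives $P^*(D^*=D)=0$.

Hence $p_n\to\Pi$ almost surely along the subsequence. It follows that $p_n\to\Pi$ in probability along the full sequence.

*Step 3: The limit is positive.* Keep $W$ fixed, and let
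$$\rho(z)=\inf_{q\in\mathcal V}\ \sup_{0<z'\le z}|W^*(z')-q(z')| .$$
Then $\rho(z)\stackrel d=\sqrt z\,\rho(1)$, and $\rho(1)>0$ almost surely. Together with (4.2), this shows that for a sufficiently small $z_0<T$ the event
$$\Omega^*=\Big\{\inf_{t\le z_0}N_t(f^*)>D,\quad\rho(z_0)>2z_0D\Big\}$$
has positive $P^*$-probability.

Take a smooth $\varphi\ne0$ supported in $[z_0,2z_0]$ with $\int\varphi(z)\,dz/z=0$. Then $\ell_t\varphi=0$ for $t\ge2z_0$. Choose $v_0\in(0,1)$ with $|h-\ell_1h|(v_0)=\kappa$. On $\Omega^*$, we bound $N_t(f^*+\lambda\varphi)$ from below for $\lambda>0$.

- For $t\le z_0$, it equals $N_t(f^*)$.
- For $z_0\le t\le2z_0$, it is at least $\rho(z_0)/(2z_0)$, because $R_Tf$ agrees on $(0,z_0]$ with an element of $\mathcal V$.
- For $t>2z_0/v_0$, evaluation at $z=tv_0$ and (3.2) show that it is at least $\kappa t^\beta-N_t(f^*-h)$. This bound does not involve $\lambda$, and it stays above a constant larger than $D$ for $t$ beyond some random $M$.
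- For $2z_0\le t\le M$, it is at least $\lambda\sup|\varphi|/M-N_t(f^*)$, which tends to infinity uniformly as $\lambda\to\infty$.

Thus, up to a null set, $\Omega^*$ is covered by the events $\{\inf_tN_t(f^*+\lambda\varphi)>D\}$, $\lambda\in\mathbb N$. One of them has positive probability. Equivalence of laws gives $P^*(D^*>D)>0$, so $\Pi>0$.

*Step 4: The limit exceeds any level with positive probability.* Fix $\alpha<1$. The process $W^\circ(z)=W(z)-W(z\wedge1)$ is independent of the restriction of $W$ to $[0,1]$. Choose $M\ge1$ so large that
$$P\Big(\sup_{t\ge M}N_t(W^\circ)\le\frac\kappa4\Big)>0,\qquad P^*\Big(\sup_{t\ge M}N_t(W^*)>\frac\kappa4\Big)<\frac{1-\alpha}2,$$
and $3(\|h\|_1+1)(1+\log t)/t\le\kappa/4$ for $t\ge M$. Then choose $0<x<\min(1,\kappa/8)$ with $C_0x\sqrt{2M}<(1-\alpha)/2$.

By (2.3) and independence, the event
$$\Omega=\Big\{\|W+h\|_1<x/3,\quad\sup_{t\ge M}N_t(W^\circ)\le\kappa/4\Big\}$$
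has positive probability. On $\Omega$, (2.2) gives $D\le N_1(f)<x$. Also $\|W(\cdot\wedge1)\|_t\le(\|h\|_1+1)(1+\log t)$ for $t\ge1$. Hence, for $t\ge M$, we have $N_t(W)\le\kappa/2$ and $N_t(f)\ge\kappa/2$. In particular $T<M$.

By (4.1), on $\Omega$,
$$N_t(f^*)\ge N_t(f)-D-N_t(W^*)\ge\tfrac38\kappa-N_t(W^*),\qquad t\ge M .$$
Outside an event of $P^*$-probability less than $(1-\alpha)/2$, this is at least $\kappa/8>D$ for all $t\ge M$. Using (4.2) for $t\le M$, we conclude that $P^*(D^*<D)<1-\alpha$. So $\Pi>\alpha$ almost surely on $\Omega$. ∎

### 4.2. Case II: $\xi\ne0$

If $X_1$ has a negative extreme value index, then $\log X_1$ has the same index. This case therefore includes the uniform and beta distributions. No second-order condition is needed.

**Theorem 4.3.** *Suppose $S$ is continuous and $Y_1$ is in a maximal domain of attraction with index $\xi\ne0$. Then $\liminf_nP(p_n>\alpha)>0$ for every $\alpha<1$.*

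**Remark 4.4.** Here the excess distributions stay a fixed distance from the exponential family. The test fails because, with positive probability, it selects a bounded number of observations that happen to fit very well.

*Proof of Theorem 4.3.* As $u$ increases to the right endpoint, the suitably scaled excess distribution over $u$ converges uniformly to the generalized Pareto distribution with shape $\xi$ (Balkema and de Haan [1], Pickands [13]). This limit is not exponential, so $\Delta(S,u)$ has a positive limit. By Lemma 2.2(i),
$$\delta:=\inf\{\Delta(S,u):S(u)>0\}>0 .$$

Put $\eta=\delta/12$. For $K\ge1$, let $\Omega_n(K)$ be the event
$$n|\Gamma_n(s)-s|\le\eta\,(ns\vee K)\qquad\text{for all }s\in[0,1],$$
and define $\Omega_n^*(K)$ in the same way from $\Gamma_n^*$. Apply Chernoff's bound at the points where $ns$ is a multiple of $\eta K/3$, and use monotonicity between them. This shows that each event fails with probability at most $Ce^{-cK}$, where $c$ and $C$ depend only on $\eta$.

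Fix a large integer $j$. Put $K=j^{3/2}$, $K'=j^{7/4}$ and
$$E_n=\{d(S_n,Y_{(j)})\le j^{-15/16}\}.$$
Given $Y_{(j)}$, the $j-1$ excesses over it, taken in random order, are i.i.d. After scaling they converge in law to i.i.d. generalized Pareto variables, whose density is bounded below on some interval $[0,c_1]$.

Let $\theta=c_1/(1+\log j)$. With probability at least $e^{-Cj\log j}$, the $i$th limiting variable lies in
$$\big(\theta\log(j/i),\ \theta\log(j/i)+\theta/j\big)$$
for every $i<j$. For such values, together with the zero excess of the threshold, the empirical tail is within $2/j$ of $e^{-x/\theta}$. Their mean is $\theta(1+O(j^{-1}\log j))$, so the distance (1.1) is $O(j^{-1}\log j)$. For large $j$ we obtain
$$\liminf_{n\to\infty}P(E_n\cap\Omega_n(K))\ge e^{-Cj\log j}-Ce^{-cj^{3/2}}>0. \tag{4.3}$$

Work on $E_n\cap\Omega_n(K)$, with $j$ so large that $j^{-15/16}<\delta/2$ and $2K\le\eta K'$. By Lemma 2.2(ii), every candidate with $nS(u)\ge K$ has distance at least $\delta-2\eta$. Hence $nS(\hat u_n)<K$ and $\hat k_n\le2K$. It follows that $n|\tilde S_n-S|\le\eta(nS\vee K')$ everywhere.

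On $\Omega_n^*(K')$ we then have $n|S_n^*-S|\le3\eta(nS\vee K')$. So bootstrap candidates with $nS(u)\ge K'$ have distance at least $\delta-6\eta=\delta/2>D_n$. All other bootstrap candidates have count at most $2K'$. Lemma 2.4 gives
$$1-p_n\le Ce^{-cK'}+C_0\,j^{-15/16}\sqrt{2K'}=O(j^{-1/16}).$$
This is smaller than $1-\alpha$ for large $j$, and (4.3) completes the proof. ∎

## 5. The size of the test

The null hypothesis places no restriction on the distribution below the threshold. It contains the broken power laws, which on the logarithmic scale may be written
$$S(y)=\begin{cases}e^{-y},&0\le y\le L,\\ e^{-L-(1+\tau)(y-L)},&y>L.\end{cases} \tag{5.1}$$
Let $\nu=ne^{-L}$ be the expected number of observations in the upper piece. We allow $\tau$ and $\nu$ to depend on $n$.

**Theorem 5.1.** *Suppose the data follow (5.1), where*
$$0<\tau\le1,\qquad\tau\nu/\sqrt n\to\infty,\qquad\tau\nu^{3/2}/n\to0. \tag{5.2}$$
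*Then $p_n\stackrel P\to0$.*

*Consequently, at every level $\alpha\in(0,1)$, the supremum of $P(p_n\le\alpha)$ over the null hypothesis tends to one. This remains true if the exact Pareto tail is required to contain at least $\nu_n$ observations in expectation, for any given sequence $\nu_n=o(n)$.*

**Remark 5.2.** With $\tau=1$, the exponent doubles at the break and (5.2) becomes $n^{1/2}\ll\nu\ll n^{2/3}$. The procedure compares unscaled distances, so it prefers a slight misfit on many observations to a correct fit on fewer. The bootstrap then detects that misfit. This provides a mechanism for false rejections of the kind reported in [5].

*Proof of Theorem 5.1.* Conditions (5.2) imply $\nu\to\infty$, $\nu/n\to0$ and $\tau\sqrt\nu\to\infty$.

Both $\sup_{y\ge0}|S(y)-e^{-y}|$ and $|EY_1-1|$ are at most $\tau\nu/n$. The empirical tail and the sample mean have errors $O_P(n^{-1/2})$, and $Y_{(n)}=O_P(1/n)$. Therefore
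$$D_n\le d(S_n,Y_{(n)})=O_P(\tau\nu/n)=o_P(\nu^{-1/2}).$$
By Lemma 2.4, $\hat k_n>3\nu$ with probability tending to one. Put $u'=L-1$. Since $nS_n(u')=(e+o_P(1))\nu$, we also have $\hat u_n<u'$ with probability tending to one.

The excess tail of $S$ over $u'$ equals $e^{-1}$ at $1$ and $e^{-2-\tau}$ at $2$. For an exponential tail, the second value is the square of the first. Hence
$$\Delta(S,u')\ge\tfrac13e^{-2}(1-e^{-\tau})\ge\tau/50 .$$
The maximal inequality in the proof of Lemma 2.3 gives $\sup_{y\ge u'}|S_n(y)-S(y)|/S(u')=O_P(\nu^{-1/2})=o_P(\tau)$. By Lemma 2.2(i) and (ii), with probability tending to one,
$$\hat k_nD_n\ge\tfrac12\,nS_n(u')\,\Delta(S_n,u')\ge\tau\nu/50 .$$
Since $\hat k_n\le n$, it follows that $\hat k_n^{1/2}D_n\stackrel P\to\infty$.

The number $J_n$ of bootstrap observations above $\hat u_n$ is conditionally binomial with mean $\hat k_n$, so $J_n/\hat k_n\stackrel P\to1$. Their excesses are i.i.d. exponential, and the smallest of these observations is a candidate when $J_n\ge2$. The law of its distance depends only on $J_n$, and this distance is $O_P(J_n^{-1/2})$. Hence $\hat k_n^{1/2}D_n^*$ is bounded in probability, and $Ep_n=P(D_n^*\ge D_n)\to0$.

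For the last assertion, take $\nu=\max(\nu_n,n^{3/5})$ and $\tau=n^{3/4}\nu^{-5/4}\le1$. The two ratios in (5.2) are then $(n/\nu)^{1/4}$ and $(\nu/n)^{1/4}$. ∎

## 6. The test in practice

### 6.1. Examples

The following distributions satisfy Assumption 3.1. They include all the continuous alternatives in Table 2.1 of [4]. We write $L_s=\log(1/s)$.

| Distribution of $X_1$ | $A(s)\sim$ | $\beta$ | Order of $\hat k_n$ |
|---|---|---|---|
| Exponential, Weibull | $-1/L_s$ | $0$ | $(\log n)^2$ |
| Gamma, power law with exponential cutoff | $-1/L_s$ | $0$ | $(\log n)^2$ |
| Lognormal | $-1/(2L_s)$ | $0$ | $(\log n)^2$ |
| Tail $(1+a\log x)x^{-a}$, $x\ge1$ | $-1/L_s^2$ | $0$ | $(\log n)^4$ |
| Tail $(1+x)^{-a}$ | $-s^{1/a}/a$ | $1/a$ | $n^{2/(a+2)}$ |

For $S(y)=\exp(-\lambda e^{by})$ we have $\sigma(y)=e^{-by}/(\lambda b)$. For a density proportional to $x^{b-1}e^{-\lambda x}$ at large $x$,
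$$\sigma(y)=\int_0^\infty\exp\{bt-\lambda e^y(e^t-1)\}\,dt,$$
and differentiation gives $\sigma'(y)\sim-e^{-y}/\lambda$. For the standard lognormal, $\sigma$ is Mills' ratio and $\sigma'(y)=y\sigma(y)-1\sim-y^{-2}$. Affine changes of $Y_1$ leave $A$ unchanged. In the last two rows, $\sigma(y)$ equals $1/a+1/(a^2y)$ and $(1+e^{-y})/a$, respectively. The final column follows from (3.1) and Proposition 3.2.

For exponential or lognormal data, the selected tail thus contains only of the order of $(\log n)^2$ observations. The first four rows share one limiting distribution of the $p$-value, although only the fourth is regularly varying.

### 6.2. A test with a prescribed count

These alternatives can be detected if the threshold is not optimized. Take $j_n=\lceil n/\log n\rceil$ and reject for large values of $d(S_n,Y_{(j_n)})$, in the manner of Lilliefors [12]. Use the critical value for $j_n$ exponential observations, which is $O(j_n^{-1/2})$.

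Under a fixed null distribution, $Y_{(j_n)}$ lies in the exponential part with probability tending to one. So this test has asymptotically the correct level. Under Assumption 3.1, we have $k=n^{2\beta/(1+2\beta)+o(1)}=o(j_n)$. Lemma 3.6 then gives $\sqrt k\,d(S_n,Y_{(j_n)})\ge\kappa/2$ with probability tending to one, so the test is consistent. The inconsistency in Theorem 4.1 is therefore caused by the minimization over thresholds.

## 7. Conclusion

Writing the CSN procedure as a functional of two tail empirical processes yields the weak limit of its $p$-value. This limit shows that no amount of data makes the test reject the usual alternatives with probability close to one. Broken power laws show that its size over the null hypothesis tends to one.

Our results concern the continuous fit for i.i.d. data. We have not treated the discrete fit used for network degrees in [3], or the likelihood ratio comparisons that [4] recommends as a further step. Theorem 5.1 concerns the supremum over the null hypothesis, and it does not determine the limiting rejection probability at a fixed null distribution. We have also not evaluated $P(\Pi\le\alpha)$ numerically. By Theorem 4.1, one simulation of the Brownian functional would serve for all distributions with $\beta=0$.

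## References

[1] Balkema, A.A. and de Haan, L. (1974). Residual life time at great age. *Ann. Probab.* **2** 792–804.

[2] Bhattacharya, A., Chen, B., van der Hofstad, R. and Zwart, B. (2020). Consistency of the PLFit estimator for power-law data. arXiv:2002.06870.

[3] Broido, A.D. and Clauset, A. (2019). Scale-free networks are rare. *Nat. Commun.* **10** 1017.

[4] Clauset, A., Shalizi, C.R. and Newman, M.E.J. (2009). Power-law distributions in empirical data. *SIAM Rev.* **51** 661–703.

[5] Corral, Á., Font, F. and Camacho, J. (2011). Noncharacteristic half-lives in radioactive decay. *Phys. Rev. E* **83** 066103.

[6] Das, B. and Ghosh, S. (2013). Weak limits for exploratory plots in the analysis of extremes. *Bernoulli* **19** 308–343.

[7] Davydov, Yu.A., Lifshits, M.A. and Smorodina, N.V. (1998). *Local Properties of Distributions of Stochastic Functionals*. Providence, RI: Amer. Math. Soc.

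[8] de Haan, L. and Ferreira, A. (2006). *Extreme Value Theory: An Introduction*. New York: Springer.

[9] Deluca, A. and Corral, Á. (2013). Fitting and goodness-of-fit test of non-truncated and truncated power-law distributions. *Acta Geophys.* **61** 1351–1394.

[10] Drees, H., Janßen, A., Resnick, S.I. and Wang, T. (2020). On a minimum distance procedure for threshold selection in tail analysis. *SIAM J. Math. Data Sci.* **2** 75–102.

[11] Gabaix, X. (2009). Power laws in economics and finance. *Annu. Rev. Econ.* **1** 255–294.

[12] Lilliefors, H.W. (1969). On the Kolmogorov–Smirnov test for the exponential distribution with mean unknown. *J. Amer. Statist. Assoc.* **64** 387–389.

[13] Pickands, J. (1975). Statistical inference using extreme order statistics. *Ann. Statist.* **3** 119–131.

[14] Resnick, S.I. (2007). *Heavy-Tail Phenomena: Probabilistic and Statistical Modeling*. New York: Springer.

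[15] van der Hoorn, P., Voitalov, I., van der Hofstad, R. and Krioukov, D. (2020). Problems with classification, hypothesis testing, and estimator convergence in the analysis of degree distributions in networks. arXiv:2003.14012.

[16] Wang, T. (2026). Automatic threshold selection leaves finite-degree bias in network power-law fits. arXiv:2611.16817.
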